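\documentclass{amsart}
\usepackage{amssymb,booktabs}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\title{Irreducibility of Hilbert Eisenstein Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study factorizations of Hilbert Eisenstein series into arbitrary modular forms. Over a fixed totally real field of degree at least three, every Eisenstein series of fixed level and large weight is irreducible as a holomorphic function. Among Eisenstein newforms of weight at least three whose levels have a bounded number of prime factors, only finitely many are products of two nonconstant modular forms. Over a real quadratic field, the divisor of a full-level Eisenstein eigenform of large weight is one irreducible curve plus a fixed sum of compact Shimura curves. It follows that Eisenstein eigenforms of large weight occur only trivially in full-level eigenform product identities with any number of factors. The proofs use the geometry of nearest cusps, character sums, and an intersection number.
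\end{abstract}
\maketitle

\section{Introduction and statements of the main theorems}

Can an Eisenstein series be factored at all? For factorizations into two Hecke eigenforms, much is known. Duke \cite{Du} and Ghate \cite{Gh} found all eigenform product identities for $\mathrm{SL}_2(\mathbb Z)$, and Johnson \cite{Jo} treated $\Gamma_1(N)$. Joshi--Zhang \cite{JZ} began the study of the Hilbert case. Building on Hao--Qin--Zhou \cite{HQZ}, Chen--Gan--Qin--Zhou \cite{CGQZ} showed that $E_4=60E_2^2$ over $\mathbb Q(\sqrt5)$ is the only such identity with two full-level Eisenstein factors over a totally real field $F\ne\mathbb Q$. These proofs need both factors to be eigenforms.

For arbitrary factors and $F=\mathbb Q$, one expects the polynomial whose roots are the $j$-invariants of the nonelliptic zeros of $E_k$ to be irreducible over $\mathbb Q$; see \cite{Ge,Go}. Beyerl--James--Xue \cite{BJX} relate divisibility among eigenforms to hypotheses of this kind. In several variables one can ask for irreducibility over $\mathbb C$. Mondello--Salvati Manni \cite{MS} study this property for Siegel modular forms. We know of no earlier general result for Hilbert Eisenstein series.

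Let $F$ have degree $n\ge2$, and let $\HH$ be the product of $n$ upper half-planes. As in \cite{MS}, call a form \emph{totally prime} if its divisor on $\HH$ is reduced and irreducible. An \emph{Eisenstein newform} is a series $E_k(\phi,\psi)$ attached to primitive narrow ray class characters. Its level is the product of their conductors, and it has one classical component for each narrow ideal class.

Our main result places no Hecke condition on the factors.

\begin{main}\label{A}
Fix a totally real field $F$ of degree $n\ge3$ and an integer $r\ge0$. Consider the Eisenstein newforms of weight $k\ge3$ whose levels have at most $r$ distinct prime factors.
\begin{enumerate}
\item[(a)] If $k\ge k_0(F,r)$, every component is totally prime.
\item[(b)] Apart from finitely many of these newforms, no component is a product of two nonconstant Hilbert modular forms, whatever their levels and integral weights.
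\end{enumerate}
Moreover, on a fixed congruence subgroup, every nonzero element of the Eisenstein space of sufficiently large weight is totally prime.
\end{main}

In degree two a fixed divisor can split off.

\begin{main}\label{B}
Let $F$ be real quadratic. Fix narrow class characters $\phi,\psi$ with $\phi\psi$ totally even or totally odd, and fix a component. For all large $k$ of the corresponding parity,
\[
\dv E_k(\phi,\psi)=C_k+R
\]
is reduced, with $C_k\subset\HH$ irreducible. The divisor $R$ is independent of $k$ and is the preimage of a finite, possibly empty, union of compact Shimura curves.
\end{main}

The divisor $R$ can be nonzero. Over $\mathbb Q(\sqrt3)$, the Galois-symmetric full-level forms on the principal component form a polynomial ring with generators of weights $1,4,6$; see \cite[proof of Lemma 9.1]{CGQZ}. Thus $E_1(1,\varepsilon)$ divides $E_k(1,\varepsilon)$ on that component for every odd $k$, where $\varepsilon$ is the nontrivial narrow class character.

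We deduce a result on identities of arbitrary length.

\begin{main}\label{C}
For every totally real $F\ne\mathbb Q$ there is a constant $k_1$ with the following property. Let $E$ be a normalized full-level Eisenstein eigenform of weight at least $k_1$. In any identity
\[
f_1\cdots f_a=\lambda\,g_1\cdots g_b
\]
among normalized full-level Hecke eigenforms of positive parallel weights, the twists of $E$ by narrow class characters occur the same total number of times on both sides. No eigenform of this kind other than these twists is divisible by $E$.
\end{main}

Table~\ref{tab} lists the cases. Our constants depend on $F$ and are not made explicit, so the theorems do not contain the explicit lists of \cite{CGQZ}. We do not prove irreducibility in weights one and two, or for cusp forms.

\begin{table}[ht]
\caption{Factorization of Eisenstein series.}\label{tab}
\small
\begin{tabular}{lll}
\toprule
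Range & Conclusion & Method\\
\midrule
$n\ge3$, large weight & Totally prime & Three nearest cusps; \S\ref{s:weight}\\
$n\ge3$, large level & No modular factor & Character sums; \S\ref{s:level}\\
$n=2$, large weight & $C_k+R$ & Four nearest cusps; \S\ref{s:quad}\\
$n\ge2$, long identities & Trivial occurrence & Zeros and integrality; \S\ref{s:id}\\
\bottomrule
\end{tabular}
\end{table}

Locating zeros by the dominant terms of an Eisenstein series goes back to Rankin--Swinnerton-Dyer \cite{RS}; see \cite{BJ} for elliptic newforms. Two dominant terms produce about $k$ parallel sheets of zeros. For $n\ge2$, a third term joins these sheets, as in Mikhalkin's pairs of pants \cite{Mi}. The main task is to show that every sheet reaches such a junction and that the junctions are connected to one another.

Section~\ref{s:pre} contains background, and Section~\ref{s:walls} describes the set where several terms dominate. Sections~\ref{s:weight}--\ref{s:level} prove Theorem~\ref{A}. Sections~\ref{s:quad} and~\ref{s:id} prove Theorems~\ref{B} and~\ref{C}.

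\section{Preliminaries}\label{s:pre}

We write Eisenstein series as sums over cusps and record two facts about hypersurfaces. Dimensions of semialgebraic sets are real dimensions.

\subsection{Cusps and heights}

Fix a nonzero ideal $\mathfrak c$ of $\OO=\OO_F$. Let $\Gamma\subset\mathrm{SL}_2(F)$ be the stabilizer of the lattice $\Lambda=\OO\oplus\mathfrak c^{-1}$ of row vectors. A \emph{cusp} is a line in $F^2$. For a vector $v=(c,d)\ne0$, put
\[
\mathfrak g_v=c\OO+d\mathfrak c,\qquad
\ell_v(z)=\frac{\prod_i(c_iz_i+d_i)}{N\mathfrak g_v},\qquad
h_v(z)=\log\frac{(y_1\cdots y_n)^{1/2}}{|\ell_v(z)|}.
\]
Here $y_i=\operatorname{Im}z_i$, and subscripts on elements of $F$ denote real embeddings. Up to sign, $\ell_v$ depends only on the cusp, which we also call $v$. We have $h_v(\gamma z)=h_{v\gamma}(z)$ for $\gamma\in\Gamma$.

We use the following standard facts \cite[Chapter I]{Fr}, \cite[Chapter I]{vdG}. The group $\Gamma$ is finitely generated and has finitely many orbits of cusps. The sum $\sum_ve^{3h_v}$ over all cusps converges locally uniformly. For a fixed large $T$, the horoballs $\{h_v>T\}$ are disjoint, and the complement $K$ of their union is compact modulo $\Gamma$. A nonconstant Hilbert modular form has positive weight in every variable. In particular, it has a zero on $\HH$.

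\subsection{Eisenstein series}

Let $V$ be a finite set of cusps. We call
\begin{equation}\label{series}
E=\sum_{\text{cusps }v}a_v\ell_v^{-k}\qquad(k\ge3)
\end{equation}
\emph{$V$-admissible} if $|a_v|\le1$ for all $v$ and every translate $V\gamma$, $\gamma\in\Gamma$, contains a cusp with $|a_v|=1$.

For fixed $k$ and $V$, these series form a compact family of holomorphic functions, stable under $|_k\gamma$. None is zero, since $\ell_v^kE\to a_v$ as $z$ moves towards $v$.

An element of the Eisenstein space of a congruence subgroup has the form \eqref{series}, with $|a_v|$ constant on the orbits of a normal subgroup of finite index in $\Gamma$. If it is nonzero, a scalar multiple of it is $V$-admissible, where $V$ represents these orbits.

Now let $\phi,\psi$ have conductors $\mathfrak a,\mathfrak b$. Each component of $E_k(\phi,\psi)$ is given by the lattice sum in \cite[\S3]{Sh} and \cite[proof of Proposition 2.1]{DDP}. Summing first along each line extracts a nonzero Euler product at $s=k$. Thus, after a totally positive dilation of $z$, the component is a nonzero multiple of \eqref{series} with
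\begin{equation}\label{coeff}
a_v=\epsilon(\mathfrak g_v)\prod_{\pp\mid\mathfrak a}\phi_\pp(c_\pp)\prod_{\pp\mid\mathfrak b}\overline{\psi_\pp}(d_\pp),\qquad|\epsilon(\mathfrak g_v)|=1.
\end{equation}
Here $\mathfrak c$ lies in a fixed set of narrow class representatives. The primitive vector $(c_\pp,d_\pp)\in\Lambda_\pp\simeq\OO_\pp^2$ is $v$ divided by a local generator of $\mathfrak g_v$. The characters $\phi_\pp,\psi_\pp$ of $\OO_\pp^\times$ have the local conductors of $\phi,\psi$ and are extended by zero. At full level, all $a_v$ have modulus one and are independent of $k$.

\begin{lemma}\label{adm}
For each $r$ there is a finite set $V$ such that the series \eqref{coeff} is $V$-admissible whenever $\mathfrak{ab}$ has at most $r$ prime factors.
\end{lemma}
\begin{proof}
It suffices to find $V$ such that, given at most $r$ primes and two forbidden lines modulo each, some member of $V$ avoids all the forbidden lines. Suppose this fails for an increasing sequence of finite sets exhausting the cusps. After passing to a subsequence, each prime either has norm tending to infinity or is constant, together with its lines. A projective line has at least three points. By the Chinese remainder theorem, there are therefore $2r+1$ cusps avoiding the lines at the constant primes. They are distinct modulo all large primes, so one of them avoids every forbidden line. This is a contradiction.
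\end{proof}

\subsection{Hypersurfaces}

\begin{lemma}\label{thick}
Every irreducible closed analytic hypersurface of $\HH$ meets $K$.
\end{lemma}
\begin{proof}
Otherwise it lies in one horoball, which we may take to be $\{y_1\cdots y_n>T'\}$. It is the divisor of a holomorphic function $g$ on $\HH$. Then $1/g$ is holomorphic on the tube $\{y_1\cdots y_n<T'\}$. As $n\ge2$, this connected tube has convex hull $\HH$. By Bochner's tube theorem \cite[Theorem 2.5.10]{Ho}, $1/g$ extends to $\HH$, a contradiction.
\end{proof}

An \emph{accumulation point} of a sequence of divisors $R_j$ is a subsequential limit of points $z_j\in R_j$. The next argument is standard; compare \cite{Sf}.

\begin{lemma}\label{thin}
Let $R_j$ be effective divisors on an open subset of $\mathbb C^n$. If all their accumulation points lie in a closed, locally semialgebraic set $\Sigma$ of dimension at most $2n-3$, then there are none.
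\end{lemma}
\begin{proof}
A general complex line through $p\in\Sigma$ meets $\Sigma$ only at $p$. Hence there is a polydisc $\Delta\times\Delta'$ around $p$, with $\Delta$ a disc, such that $\partial\Delta\times\overline{\Delta'}$ misses $\Sigma$. For large $j$, the number of points of $R_j$ on $\Delta\times\{z'\}$ is independent of $z'$. By dimension, some $\overline\Delta\times\{z'\}$ misses $\Sigma$, so this number is eventually zero.
\end{proof}

\section{The walls}\label{s:walls}

Let $E_j=\sum a_{j,v}\ell_v^{-k}$ be $V$-admissible series of weights $k=k_j\to\infty$. When $n=2$, we assume that all $|a_{j,v}|=1$. Pass to a subsequence on which $k^{-1}\log|a_{j,v}|\to b_v\in[-\infty,0]$ for every $v$. Put
\[
H_v=h_v+b_v,\qquad u=\max_vH_v,\qquad S(z)=\{v:H_v(z)=u(z)\},
\]
and let $W=\{z:|S(z)|\ge2\}$. Each $V\gamma$ contains a cusp with $b_v=0$. Thus $u$ is bounded below on $K$, and the maximum is locally over finitely many cusps.

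Near any point $p$, the sum of the terms of $E_j$ outside $S(p)$ is $O(e^{-\delta k})$ times each term in $S(p)$. Here and below, $\delta>0$ may depend on the neighborhood. In particular, zeros accumulate only on $W$.

Call $p$ a \emph{double point} if $|S(p)|=2$. Call it a \emph{junction} if $S(p)=\{v,w,\alpha\}$ and $\ell_w/\ell_v,\ell_\alpha/\ell_v$ have $\mathbb C$-linearly independent differentials at $p$. The remaining points of $W$ form a closed, locally semialgebraic set $\Sigma$.

\subsection{Leaves}

For distinct cusps $v,w$, a \emph{$(v,w)$-leaf} is a connected component of a level set of $\ell_w/\ell_v$. Use $\mathrm{SL}_2(F)$ to move $v$ to $\infty$ and $w$ to $0$. Every other cusp becomes some $\alpha\in F^\times$. Up to nonzero real constants,
\[
\ell_w/\ell_v=z_1\cdots z_n,\qquad \ell_\alpha/\ell_v=P_\alpha(z):=\prod_i(z_i-\alpha_i).
\]
A leaf $L$ is a level set of $\sum\log z_i$. It is an open subset of an irreducible variety $T_q=\{z_1\cdots z_n=q\}$.

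\begin{lemma}\label{alg}
Let $\alpha,\beta\in F^\times$ be distinct.
\begin{enumerate}
\item[(a)] $P_\alpha$ is not constant on $L$.
\item[(b)] If $|P_\alpha|$ and $|P_\beta|$ are constant on a piece $M$ of a real-analytic hypersurface in $L$, then $n=2$ and $q=\alpha_1\beta_2=\alpha_2\beta_1$.
\end{enumerate}
Consequently $\dim\Sigma\le2n-3$.
\end{lemma}
\begin{proof}
The function $P_\alpha$ has zeros on $T_q$ but none on $L$, which gives (a).

In (b), the real parts of $d\log P_\alpha$ and $d\log P_\beta$ vanish on the tangent spaces of $M$. Hence the form $dP_\alpha\wedge dP_\beta$ on $T_q$ vanishes along $M$, and so identically. Every nonempty fiber of $(P_\alpha,P_\beta)$ then has complex codimension at most one. For $n\ge3$, however, the zero sets of $P_\alpha$ and $P_\beta$ in $T_q$ have no common component, and they meet where $z_1=\alpha_1$, $z_2=\beta_2$. Thus $n=2$.

Now $P_\alpha=(z_1-\alpha_1)(q/z_1-\alpha_2)$ has poles exactly at $0,\infty$, as does $P_\beta$. The points $(z_1,\bar z_1)$ from $M$ lie on two algebraic curves
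\[
P_\alpha(z)\overline{P_\alpha}(z')=\text{const}\ne0,\qquad P_\beta(z)\overline{P_\beta}(z')=\text{const}\ne0.
\]
These share a component on which $z$ is nonconstant. At a place of that component with $z=\alpha_1$, the first equation gives $z'\in\{0,\infty\}$. The second then gives $P_\beta(\alpha_1)=0$. Hence $q=\alpha_1\beta_2$, and by symmetry $q=\alpha_2\beta_1$.

Finally, $\{H_v=H_w\}$ is a one-parameter family of leaves, each of dimension $2n-2$. On each leaf the critical set of $P_\alpha$ has dimension at most $2n-4$. So does the set $\{H_v=H_\alpha=H_\beta\}$, except for at most one value of $q$, where its dimension is at most $2n-3$. The bound on $\Sigma$ follows.
\end{proof}

For a double point $p$ with $S(p)=\{v,w\}$, let $L$ be the $(v,w)$-leaf through $p$. Let $L_p$ be the connected component of $\{z\in L:S(z)=\{v,w\}\}$ containing $p$.

\begin{lemma}\label{reach}
The boundary of $L_p$ in $L$ contains a piece $M$ of a real-analytic hypersurface on which $S$ is constant and $|S|\ge3$. If $|S|=3$, as is always the case for $n\ge3$, then $M$ contains a junction.
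\end{lemma}
\begin{proof}
Choose moduli $|z_i|$ with product $|q|$ such that no $\pm|z_i|$ is a conjugate of an element of $F$. Keep these moduli fixed, and move the arguments linearly within $L$ until the boundary of $\HH$ is reached. Along this path the height of each cusp tends to $-\infty$.

If $H_v=u$ along the whole path, the path would eventually leave $K$ and stay in a single horoball, which is impossible. Thus $\overline{L_p}\ne L$. The locally semialgebraic set $\partial L_p$ therefore separates $L$ and has codimension one somewhere. On it, $S$ strictly contains $\{v,w\}$. This gives $M$, and the last assertion follows from Lemma~\ref{alg}.
\end{proof}

\subsection{Connectedness}

\begin{lemma}\label{conn}
The set $W\setminus\Sigma$ is nonempty and connected. Any two cusps with finite $b_v$ are joined by a chain in which each consecutive pair equals $S(p)$ for some double point $p$.
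\end{lemma}
\begin{proof}
Suppose $b_v>-\infty$. Put $D_v=\{H_v=u\}$ and move $v$ to $\infty$. Along each ray $x+i\lambda y$, $\lambda>0$, the continuous function $H_v-\max_{\alpha\ne v}H_\alpha$ is strictly increasing and eventually positive. Hence $W\cap D_v$ is homeomorphic to an open subset of the space $\mathbb R^{2n-1}$ of rays.

On a ray outside this subset, $u=H_v\to-\infty$ as $\lambda\to0$. For $n=2$ this cannot happen, since our assumption makes $u$ bounded below. For $n\ge3$, the ray must end inside the horoball of some $\alpha\ne v$. Since $h_\alpha$ is then bounded below as $\lambda\to0$, we have $x_i=\alpha_i$ for at least $n/2$ indices, hence for at least two.

Thus $(W\cap D_v)\setminus\Sigma$ is homeomorphic to an open subset of $\mathbb R^{2n-1}$ whose complement lies in countably many submanifolds of codimension at least two. It is therefore connected. The connected set $\HH\setminus\Sigma$ is covered by the locally finite family of closed sets $D_v\setminus\Sigma$, so any two of these are joined by a chain of intersecting ones. The intersections lie in $W\setminus\Sigma$. Near a junction, each of its three pairs occurs at a double point. Both assertions follow.
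\end{proof}

\subsection{Zeros near the walls}

At a double point or a junction $p$, let $t=\log(\ell_v/\ell_w)$. At a junction, also let $s=\log(\ell_v/\ell_\alpha)$. Shift these functions by constants so that they vanish at $p$. Near $p$, after absorbing the small terms into the first one, we can write $E_j$ as $a_{j,v}\ell_v^{-k}(1+O(e^{-\delta k}))$ times
\begin{equation}\label{local}
1+e^{kt_j}\qquad\text{or}\qquad1+e^{kt_j}+e^{ks_j},
\end{equation}
respectively. The functions $t_j,s_j$ are holomorphic. They differ from $t,s$ by constants tending to zero, plus $O(e^{-\delta k})$.

In particular, every neighborhood of $p$ contains zeros for large $j$, and the divisor is smooth near $p$. Near a double point it consists of the \emph{sheets} $t_j\in\pi i(2\mathbb Z+1)/k$. In a fixed box with coordinates $(t,z')$, these are graphs over the whole $z'$-polydisc, on which $t$ is constant up to $O(e^{-\delta k})$.

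Call $p\in W\setminus\Sigma$ \emph{good} if it has a neighborhood in which, for all large $j$, all zeros of $E_j$ lie on one irreducible component $C_j(p)$ of $\dv E_j$. The good points form an open subset of $W$. On this set the sequence $(C_j(p))_j$ is locally constant, up to finitely many terms.

\begin{lemma}\label{good}
Every junction is good. A double point $p$ is good if $\overline{L_p}$ contains a junction.
\end{lemma}
\begin{proof}
The curve $Z=\{1+e^\sigma+e^\tau=0\}\subset\mathbb C^2$ is the connected $\mathbb Z^2$-cover of a sphere with three punctures. Each point of $Z$ can be moved along one of the three ends to the preimage of a fixed compact set, with bounded change in the imaginary parts. The generating deck translations are realized by fixed paths. Hence there is a constant $c$ such that, for $\varrho\ge1$, any two points of $Z$ of norm at most $\varrho$ are joined in $Z$ within norm $c\varrho$. Apply this to $(\sigma,\tau)=(ks_j,kt_j)$, which are part of a coordinate system near a junction. All zeros in a fixed smaller neighborhood are then joined through smooth points of the divisor. This proves the first assertion.

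By the description of the sheets, if one point of the slice $t=0$ in a box is good, then all its points are. Goodness is thus locally constant along $L_p$, and it holds near a junction in $\overline{L_p}$.
\end{proof}

\section{Large weight in degree at least three}\label{s:weight}

The result of this section does not require the series to be modular.

\begin{theorem}\label{weight}
Let $n\ge3$. For each finite $V$, every $V$-admissible series of sufficiently large weight has a reduced and irreducible divisor on $\HH$.
\end{theorem}
\begin{proof}
Consider a sequence as in Section~\ref{s:walls}. By Lemmas~\ref{reach} and~\ref{good}, every point of $W\setminus\Sigma$ is good. By Lemma~\ref{conn}, one sequence of components $C_j$ serves for all of them. These components have multiplicity one. The divisors $\dv E_j-C_j$ accumulate only on $\Sigma$, and so nowhere, by Lemma~\ref{thin}.

Every sequence with weights tending to infinity has a subsequence of this kind. Arguing by contradiction, we obtain two facts about admissible series of large weight. First, all of them have a zero in some fixed compact set $\Omega$. Second, for each compact $\Omega'$, once the weight is large enough, at most one component meets $\Omega'$, and it has multiplicity one.

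Enlarge $\Omega$ so that $K\subset\Gamma\Omega$. Let $\Omega'$ be the union of $\Omega$ and its translates $\sigma\Omega$ by a finite symmetric generating set of $\Gamma$. Applying both facts to $E|_k\gamma$ shows that exactly one component $C_\gamma$ meets $\gamma\Omega'$, and that it meets $\gamma\Omega$. Hence $C_{\gamma\sigma}=C_\gamma$, and all $C_\gamma$ coincide. By Lemma~\ref{thick}, there is no other component.
\end{proof}

\section{Large level in degree at least three}\label{s:level}

Fix $k\ge3$, $r$ and $\mathfrak c$. Consider a sequence of series $E$ as in \eqref{coeff}, with $N(\mathfrak{ab})\to\infty$ and at most $r$ primes dividing $\mathfrak{ab}$. We show that $E$ and its derivative are rarely small at the same point. We then show that this is impossible for a product.

\subsection{The limiting distribution}

Pass to a subsequence on which each prime and each local character in \eqref{coeff} either is constant or has norm, respectively conductor, tending to infinity. Call the nonconstant characters \emph{growing}. There is at least one. We may assume that the order of each is constant or tends to infinity. Let $G$ be the unit circle if some order tends to infinity. Otherwise, let $G$ be the finite group generated by the nonzero values of the growing characters. In both cases $G\ne1$.

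Choose $\gamma$ uniformly in $\Gamma/\Gamma(\mathfrak{ab})\simeq\mathrm{SL}_2(\OO/\mathfrak{ab})$. Then $E|_k\gamma^{-1}=\sum a_{v\gamma}\ell_v^{-k}$. On a further subsequence, the family $(a_{v\gamma})_v$ converges in distribution to a family $(A_v)_v$. Put $E_\infty=\sum A_v\ell_v^{-k}$.

\begin{lemma}\label{law}
The distribution of $(A_v)$ is unchanged if its coordinates are multiplied by independent uniform elements of $G$.
\end{lemma}
\begin{proof}
Consider a mixed moment $\mathbb E\prod_va_{v\gamma}^{m_v}\bar a_{v\gamma}^{m'_v}$ over finitely many distinct cusps, with $m_v+m'_v\ge1$. Put $n_v=m_v-m'_v$. It suffices to show that the moment tends to zero if $\xi\mapsto\xi^{n_v}$ is nontrivial on $G$ for some $v$. In that case some growing character has nontrivial $n_v$-th power far along the sequence. By symmetry, let it be $\psi_\pp$, of conductor $\pp^e$.

The moment is a product of local averages of modulus at most one. Write $(c_v,d_v)$ for the local coordinates of $v\gamma$ at $\pp$. The distribution of $\gamma$ is invariant under the shear $(c_v,d_v)\mapsto(c_v,d_v+xc_v)$, and we first average over $x$.

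If $e=1$, then $N\pp\to\infty$. With probability tending to one, all $c_v$ are units and the ratios $d_v/c_v$ are distinct modulo $\pp$. Weil's bound \cite[Theorem 11.23]{IK} makes the average $O(N\pp^{-1/2})$.

If $e\ge2$, only those $\gamma$ with all $d_v$ units contribute. The map $x\mapsto\psi_\pp(1+x)$ is an additive character of $\pp^{\lceil e/2\rceil}$. Averaging over this ideal gives zero unless
\[
\sum_vn_vc_v\prod_{w\ne v}d_w\equiv0\pmod{\pp^{\lfloor e/2\rfloor}}.
\]
The left side is a polynomial on $\mathrm{SL}_2$ of fixed degree. It is nonzero, also modulo large $\pp$, as one sees by setting $d_v=0$ for some $v$ with $n_v\ne0$. Hence the congruence has probability tending to zero, both when $N\pp\to\infty$ and when $\pp$ is fixed and $e\to\infty$.
\end{proof}

\subsection{Small values}

The next lemma uses the characteristic-function method of Jessen--Wintner \cite{JW}.

\begin{lemma}\label{density}
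For $z$ in a compact set, the random vector $(E_\infty(z),\partial_1E_\infty(z))$ has a uniformly bounded density on $\mathbb C^2$.
\end{lemma}
\begin{proof}
Let $N_0$ be a positive integer divisible by the constant primes and by the conductors of the constant characters. Put $v_m=(1,mN_0)$, and let $\sigma$ run over fixed representatives of $\Gamma/\Gamma(N_0)$.

For each $\gamma$ there is a $\sigma$ such that both coordinates of $v_m\sigma\gamma$ are units at the constant primes. The constant characters take values on these coordinates that are independent of $m$. For a given $m$, the probability that a nonconstant prime makes the coefficient vanish tends to zero. Almost surely, therefore, there is a $\sigma$ for which all $A_{v_m\sigma}$ lie in a single coset $aG$ with $|a|=1$. By Lemma~\ref{law}, it suffices to bound the density of
\[
a\sum_{m\ge0}\xi_mJ_m,\qquad J_m=(\ell_{v_m\sigma}^{-k},\partial_1\ell_{v_m\sigma}^{-k})(z),
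\]
where the $\xi_m$ are independent and uniform in $G$. After replacing $z$ by $\sigma z$ and making an invertible linear change that is uniform in $z$, we have
\[
J_m=\prod_i(z_i+mN_0)^{-k}\,\bigl(1,(z_1+mN_0)^{-1}\bigr).
\]

Fix $\zeta\in G\setminus\{1\}$. For a complex linear form $\lambda$ of norm one, put $\rho(m)=\re((1-\zeta)a\lambda(J_m))$. This is a nonzero rational function of the real variable $m$, since $\lambda(J_m)$ is nonzero, vanishes at infinity and has all its poles in the lower half-plane. Write $\rho=P/Q$ with $Q=\prod_i|z_i+mN_0|^{2k+2}$. By compactness, the norm of the polynomial $P$ is bounded above and below.

For large $X$, let $m_0$ be the largest real number with $|X\rho(m_0)|=1$. Since $\sup_{[Y,2Y]}|P|\gg1$ for $Y\ge1$, we have $m_0\gg X^{1/\deg Q}$. On $[m_0,2m_0]$ we have $|X\rho|\le1$. Markov's inequality for the derivative of $P$ then gives $|X\rho'|\ll1/m_0$ there. Thus $\frac12\le|X\rho(m)|\le1$ for $\gg X^{1/\deg Q}$ integers $m$.

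For each such $m$,
\[
\bigl|\mathbb E\exp\bigl(iX\re(a\xi_m\lambda(J_m))\bigr)\bigr|\le1-c
\]
with $c=c(G)>0$. For finite $G$, compare the terms $\xi_m=1$ and $\xi_m=\zeta$. For the circle, the left side is the modulus of a Bessel function at an argument at least $1/4$. The characteristic function of the sum is therefore $O(\exp(-c'X^{1/\deg Q}))$, and Fourier inversion proves the lemma.
\end{proof}

\subsection{The intersection of two factors}

\begin{theorem}\label{level}
Let $n\ge3$. Only finitely many terms of the sequence are products of two nonconstant Hilbert modular forms.
\end{theorem}
\begin{proof}
Otherwise we may assume that $E=f_1f_2$ for every term, before passing to the subsequences above. Choose a torsion-free normal subgroup $\Gamma'\subset\Gamma(\mathfrak{ab})$ of finite index in $\Gamma$ on which both factors are modular. Let $f_i$ have weight $(l_{i1},\dots,l_{in})$. All $l_{im}$ are at least one.

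Put $\omega_m=-\frac12dd^c\log y_m$. At each cusp, moved to $\infty$, the bounded form $d^c\log y_3$ is invariant under the stabilizer. Cutting it off, we write $\omega_3=\omega_3^c+d\vartheta$, where $\omega_3^c$ has compact support modulo $\Gamma$, and $\vartheta$ and $d\vartheta$ are bounded and $\Gamma$-invariant. Put $\eta=\omega_3^c\wedge\omega_4\wedge\dots\wedge\omega_n$. Choose a compact set $\Omega$ such that $\Gamma\Omega$ contains its support.

Let $\Phi_i$ be the convolution of $\log|f_i|$ with a fixed smooth, compactly supported, $\mathrm{SL}_2(\mathbb R)^n$-invariant kernel of mass one. This convolution fixes pluriharmonic functions. Hence $\nu_i=|f_i|e^{-\Phi_i}$ is $\Gamma'$-invariant, and it is unchanged when $f_i$ is multiplied by a holomorphic unit. Choose a smooth function $\theta$ that is constant on $(-\infty,-1]$ and satisfies $\theta(x)=x$ for $x\ge0$. For $0<\epsilon<1$, define
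\[
\Theta_i=dd^c\bigl(\theta(\log(\nu_i/\epsilon))+\Phi_i\bigr).
\]
This smooth form vanishes where $\nu_i>\epsilon$. On $\Gamma'\backslash\HH$ it is cohomologous to $\sum_ml_{im}\omega_m$. Since the volume is finite, Stokes' theorem gives
\begin{equation}\label{bezout}
\int_{\Gamma'\backslash\HH}\Theta_1\wedge\Theta_2\wedge\eta
=(l_{11}l_{22}+l_{12}l_{21})\int_{\Gamma'\backslash\HH}\omega_1\wedge\dots\wedge\omega_n\gg[\Gamma:\Gamma'].
\end{equation}

We next bound the integrand on $\gamma\Omega$. By Lemma~\ref{adm}, the functions $E|_k\gamma$ lie in a fixed compact family not containing zero. Thus $\log|(E|_k\gamma)|$ is bounded in $L^1_{\rm loc}$, and the divisors of the factors have locally bounded mass. A closed positive $(1,1)$-current of bounded mass on a polydisc has a potential of bounded $L^1$-norm on a smaller one. So, on a large fixed polydisc, we may multiply the two factors of $E|_k\gamma$ by a unit and its inverse so that both lie in a fixed compact family of nonzero holomorphic functions.

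The corresponding functions $\Phi_i$ are then bounded in $C^2(\Omega)$, so $|\Theta_i|\le C\epsilon^{-2}$. On the support of $\Theta_1\wedge\Theta_2$, both factors are $O(\epsilon)$. Here $C$ is independent of $E$, $\gamma$ and $\epsilon$. Hence \eqref{bezout} implies
\[
1\ll\epsilon^{-4}\,\mathbb E_\gamma\operatorname{vol}\bigl\{z\in\Omega:|(E|_k\gamma)(z)|\le C\epsilon^2,\ |\partial_1(E|_k\gamma)(z)|\le C\epsilon\bigr\}.
\]
The conditions are closed, so for fixed $\epsilon$ the inequality persists for $E_\infty$. By Lemma~\ref{density}, its right side is then $O(\epsilon^{-4}\epsilon^4\epsilon^2)=O(\epsilon^2)$. This is false for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Part (a) and the final assertion follow from Theorem~\ref{weight} and the admissibility statements of Section~\ref{s:pre}. A totally prime form is not a product of two nonconstant modular forms, since each of them has a zero. Theorem~\ref{level} treats each of the finitely many weights $3\le k<k_0$, which proves (b).
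\end{proof}

\section{Real quadratic fields}\label{s:quad}

Let $n=2$, and let $E_k=\sum a_v\ell_v^{-k}$ be the full-level series of Theorem~\ref{B}. Now $H_v=h_v$, and $W$ is $\Gamma$-invariant and compact modulo $\Gamma$. We first identify the leaves that may fail to reach a junction, and then study the zeros near them.

\subsection{Exceptional leaves}

Call a $(v,w)$-leaf $L$ \emph{exceptional} if it contains an arc $M$ on which $S$ is constant, contains $v,w$, and has at least four elements. By Lemma~\ref{alg}, we then have $S=\{v,w,\alpha,\beta\}$ and $q=\alpha_1\beta_2=\alpha_2\beta_1\in\mathbb Q$. Thus $L=\{z_1z_2=q\}$ covers a modular or Shimura curve in $\Gamma\backslash\HH$ \cite[Chapter V]{vdG}. Only finitely many sets $S(z)$ occur modulo $\Gamma$. The union $X$ of the exceptional leaves is therefore the preimage of finitely many such curves.

With $\kappa=\beta_1/\alpha_1=\beta_2/\alpha_2\ne1$, we have
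\[
P_\beta-\kappa P_\alpha=(1-\kappa)(z_1z_2-q).
\]
Hence $L$ is also an $(\alpha,\beta)$-leaf. Write $\ell_v/\ell_w=\pm e^t$ and $\ell_\alpha/\ell_\beta=\pm e^{t'}$, with $t=t'=0$ on $L$. In the coordinates $(z_1,t)$,
\begin{equation}\label{tau}
t'=t\,\tau(z_1,t),\qquad\tau(z_1,0)=\frac{(1-\kappa)q}{\kappa P_\alpha}.
\end{equation}

\begin{lemma}\label{mainc}
For large $k$ there are components $C_k\not\subset X$ of multiplicity one such that the divisors $R_k=\dv E_k-C_k$ accumulate only on $X$, and at no good point.
\end{lemma}
\begin{proof}
By Lemmas~\ref{reach} and~\ref{good}, a point $p\in W\setminus\Sigma$ that is not good is a double point for which $\partial L_p$ contains an arc $M$ as above. Near $p$, the leaf $L$ cuts $W$ into two sides consisting of good points. We show that both sides carry the same sequence of components.

This property is locally constant along $L_p$, so we check it near a general point of $M$. There $X$ is smooth, $dP_\alpha\ne0$ on $L$, and $\tau\notin\mathbb R$. Hence
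\[
h_w-h_v=\re t,\qquad h_\beta-h_\alpha=\re t',\qquad h_\alpha-h_v
\]
are part of a real coordinate system. Locally, $W$ is the product of an interval with the cone over the edges of a tetrahedron, and $L$ corresponds to the midpoints of two opposite edges. So $W\setminus L$ is connected there. It consists of junctions and of double points outside $X$, all of which are good. This proves the property.

The sequence of components thus extends to a locally constant function on $W\setminus\Sigma$. By Lemma~\ref{conn} it is constant, and we call it $(C_k)$. Then $R_k$ accumulates only on $\Sigma\cup X$, and hence only on $X$ by Lemma~\ref{thin}.
\end{proof}

\subsection{Zeros near an exceptional leaf}

Let $L^\circ$ be $L$ with the discrete set of singular points of $X$ removed. Over a connected compact subset of $L^\circ$, and for large $k$, the divisor $R_k$ has a constant number $m_k$ of points on each small transversal disc.

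\begin{lemma}\label{exact}
Suppose $m_k\ge1$ for infinitely many $k$. Then $m_k\le1$ for large $k$, and every $E_k$, $k\ge3$, vanishes on $L$.
\end{lemma}
\begin{proof}
We work with those $k$ for which $m_k\ge1$. The zeros accumulate on all of $L$, so $L\subset W$. Hence $L$ is compact modulo its stabilizer.

Take a disc $B\subset L^\circ$ around a general point of $M$. Inside it, take a closed disc $B_-$ on which $S=\{v,w\}$ and a closed disc $B_+$ on which $S=\{\alpha,\beta\}$. Let $\pi_k(z_1)$ be the sum of $t^2$ over the $m_k$ points of $R_k$ above $z_1\in B$. It is holomorphic.

Over $B_-$, these points lie on sheets $t=i\theta/k+O(e^{-\delta k})$, with distinct $\theta$ in a fixed real coset of $2\pi\mathbb Z$. In particular, $m_k$ and $\pi_k$ are $O(k)$. With $\lambda_k=\sum\theta^2/k^2$, the function $\pi_k+\lambda_k$ is exponentially small on $B_-$. By the two-constants theorem, it is exponentially small on $B_+$ as well. There the sheets are $t'=i\theta'/k+O(e^{-\delta k})$, so \eqref{tau} gives
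\[
\pi_k(z_1)=-\lambda'_k\bigl(\tau(z_1,0)^{-2}+o(1)\bigr)+O(e^{-\delta k}),\qquad\lambda_k'=\sum\theta'^2/k^2.
\]
The function $\tau(z_1,0)^{-2}$ is not constant. Hence $\lambda_k'$, and then $\lambda_k$, is exponentially small. Every $\theta$ is therefore zero, so $m_k=1$.

Thus $R_k$ is a graph $t=g_k(z_1)$ over compact subsets of $L^\circ$. The function $g_k$ is exponentially small on $B_-$, and so on every compact subset, again by the two-constants theorem. Put $\|E_k\|=(y_1y_2)^{k/2}|E_k|$. Almost every point of $L$ is a double point whose leaf is $L$, by Lemma~\ref{alg}(a). At such points, \eqref{local} gives
\begin{equation}\label{disp}
\|E_k\|\asymp k|g_k|e^{ku}.
\end{equation}

Group together the cusps whose functions $\ell$ agree on $L$ up to sign. The total coefficient of each group is independent of $k$, since the parity of $k$ is fixed. Suppose that some total is nonzero, and let $u_L$ be the maximum of the heights of the groups with nonzero total. As $q$ is real, a ratio of two functions $\ell$ that is constant on $L$ is real. So different groups have different height functions on $L$, and $k^{-1}\log\|E_k\|\to u_L$ almost everywhere on $L$.

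By \eqref{disp}, the continuous function $u_L-u$ is almost everywhere the limit of the nonpositive subharmonic functions $k^{-1}\log|g_k|$. It is therefore subharmonic on $L^\circ$, and hence on $L$. It is invariant under the cocompact stabilizer, so it is constant. The constant is negative, because $g_k$ is exponentially small. On an open subset of $B_-$ we then find a cusp $x\ne v,w$ with $h_x-h_v$ constant, contrary to Lemma~\ref{alg}(a). Hence all totals vanish, and $E_k=0$ on $L$ for every $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $R$ be the sum of the exceptional leaves on which all $E_k$ vanish. It is $\Gamma$-invariant and lies in $W$, so its image consists of compact Shimura curves.

Fix a compact set. For large $k$, any component of $R_k$ meeting it passes near the smooth part of $X$, by Lemmas~\ref{mainc} and~\ref{thin}. By Lemma~\ref{exact}, that component is a leaf of $R$ and has multiplicity one. Thus $C_k$ is the only component of $\dv E_k-R$ meeting the compact set. The last paragraph of the proof of Theorem~\ref{weight} now gives $\dv E_k-R=C_k$.
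\end{proof}

\section{Identities with any number of factors}\label{s:id}

In this section all eigenforms have full level and unit-ideal coefficient one, and we restrict them to the principal component. For an Eisenstein eigenform $E$ of large weight $k$, let $C(E)$ be its divisor if $n\ge3$, and the curve $C_k$ if $n=2$.

\begin{lemma}\label{cusp}
If $k$ is large, no cuspidal eigenform vanishes on $C(E)$.
\end{lemma}
\begin{proof}
We adapt the integrality argument of \cite[\S6]{JZ} and \cite[Lemma 7.1]{CGQZ}. Put $E'=1$ if $n\ge3$. If $n=2$, let $E'$ be the Eisenstein eigenform of weight three or four with the same characters as $E$; it vanishes on $R$. Choose a fixed positive integer $M$ such that $ME'$ has integral Fourier coefficients.

If a cuspidal eigenform $f$ vanishes on $C(E)$, then $ME'f=Eg$ for a holomorphic modular form $g$. The coefficients of $f$ are algebraic integers \cite[Lemma 2.2]{CGQZ}. Those of $g$ lie in a number field, so they have bounded denominators by the $q$-expansion principle \cite{Ra}. Since $E$ has a coefficient equal to one, Gauss's lemma at each finite place shows that $g$ has integral coefficients.

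The exponent $1$ is not a sum of two totally positive integers, and $g$ has constant term zero. So its coefficient at $1$ is $Mc_0(E')/c_0(E)$, where $c_0$ denotes the constant term. This number is thus a nonzero algebraic integer. But all conjugates of $c_0(E)=2^{-n}L(1-k,\phi^{-1}\psi)$ tend to infinity with $k$, by the functional equation \cite[\S2.3]{CGQZ}. This is a contradiction.
\end{proof}

\begin{lemma}\label{eis}
If $k$ is large, an Eisenstein eigenform $f$ vanishing on $C(E)$ has the same principal component as $E$.
\end{lemma}
\begin{proof}
Take a sequence of such pairs with $k\to\infty$. We may assume that their characters are fixed. Let $k'$ be the weight of $f$. If $k'$ were bounded along a subsequence, one nonzero form would vanish on an open piece of the real hypersurface $W$. Hence $k'\to\infty$, and both sequences have the same walls.

Near a junction, \eqref{local} gives points of $C(E)$ at which $|\ell_v/\ell_w|^k$ and $|\ell_v/\ell_\alpha|^k$ tend to $1/2$. For $f$ to vanish there, we need $2\cdot2^{-(1+o(1))k'/k}\ge1-o(1)$. Thus $k'\le(1+o(1))k$.

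Near a good double point, take two consecutive zeros of $E$ on a transversal disc. They are distinct zeros of $f$, so the difference of their $t$-coordinates is
\[
\frac{2\pi i}k+O(e^{-\delta k})=\frac{2\pi im}{k'}+O(e^{-\delta k'})
\]
with a nonzero integer $m$. It follows that $k'/k\to1$, then that $m=1$, and finally that $k'=k$ for large $k$.

Let $a_v'$ be the coefficients \eqref{coeff} of $f$. Whenever $\{v,w\}$ occurs at a double point, it occurs at a good one. The common zeros near that point give $a_w/a_v=a_w'/a_v'$ in the limit. By Lemma~\ref{conn}, the two series are proportional. The normalization makes them equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The twists of $E$ by narrow class characters have the same principal component as $E$. Conversely, if $f$ has this principal component, then $\sum_\xi f\otimes\xi=\sum_\xi E\otimes\xi$. Since distinct normalized eigenforms are linearly independent, $f$ is a twist of $E$.

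By Lemmas~\ref{cusp} and~\ref{eis}, an eigenform therefore has order one along $C(E)$ if it is a twist of $E$, and order zero otherwise. Comparing orders along $C(E)$ proves both assertions.
\end{proof}

\end{document}
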